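# Sharp $L^\infty$ estimates for fully nonlinear equations on Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Phong and Tong bounded solutions of fully nonlinear equations on compact Kähler $n$-folds in terms of the $L^1(\log L)^p$ entropy of the right-hand side, for $p>n$. We show that for the $k$-Hessian equations with $k<n$, and for every operator dominating the $(n-1)$-Hessian, the true threshold is $p>n-1$. More precisely, the solution is controlled by a Lorentz $L^{n,1}$ norm, and this norm is optimal. For the full Guo–Phong–Tong class, which contains the Monge–Ampère equation, we also find the optimal norm. It gives a condition strictly weaker than Kołodziej's, which answers a question of Guedj and Lu. Both estimates are uniform under degeneration of the background metric. We also prove the endpoint volume–capacity inequality and the critical Sobolev inequality for complex Hessian operators.

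## 1. Introduction

### 1.1. Setting

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge2$, normalized by $\int_X\omega^n=1$. Write $|E|=\int_E\omega^n$ and $dd^c=i\partial\bar\partial$. Let $\theta$ be any Kähler form with $\theta\le A\omega$, and put
$$V=\int_X\theta^n,\qquad \theta_\varphi=\theta+dd^c\varphi .$$
No lower bound on $\theta$ or $V$ is assumed. For a real $(1,1)$-form $\chi$, let $\lambda(\chi)$ be its vector of eigenvalues with respect to $\omega$. Set
$$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\},\qquad S_k=\Big(\sigma_k\big/\tbinom nk\Big)^{1/k}\ \text{ on }\overline\Gamma_k .$$

Let $\Gamma\subset\overline\Gamma_1$ be a symmetric set and $f$ a symmetric function on $\Gamma$. We consider $\varphi\in C^2(X)$ such that
$$\lambda(\theta_\varphi)\in\Gamma,\qquad f(\lambda(\theta_\varphi))\le V^{1/n}G,\qquad \sup_X\varphi=0, \tag{1}$$
where $G\ge0$ is continuous. Our only assumption on $f$ is that, for $k=n$ or $k=n-1$ and some $\gamma>0$,
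$$f\ge\gamma S_k\quad\text{on }\Gamma\cap\Gamma_k. \tag{$D_k$}$$

The operators of [GPT] are elliptic, homogeneous of degree one, and satisfy $\prod_j\partial_jf\ge\gamma_0>0$. They all satisfy $(D_n)$, since $f=\sum\lambda_j\partial_jf\ge n\gamma_0^{1/n}S_n$ on $\Gamma_n$. The equations of [GPT, Theorem 2] are the case $\theta=\omega_t$, $G=c_tV_t^{-1/n}e^{F_t}$ of (1).

By Maclaurin's inequality, $(D_{n-1})$ holds for $\sigma_k^{1/k}$ with $k<n$. Hence it holds for the operators $(\sigma_k/\sigma_l)^{1/(k-l)}+c\,\sigma_m^{1/m}$ of [GPT] with $m<n$. It also holds for the $m$-fold sum operators with $m\ge2$ (§5.3). For $n\geq3$ these include the Monge–Ampère operator for $(n-1)$-plurisubharmonic functions.

### 1.2. Previously known results

Guo, Phong and Tong [GPT] bound $\|\varphi\|_\infty$ in terms of $\int G^n\log^p(e+G)$ for $p>n$. For degenerating $\theta$ they also need an energy bound, which Guo and Phong [GP] later removed.

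Qiao [Q] weakened the hypothesis to $G^n\in L(\log L)^n(\log\log L)^r$ with $r>n$, and gave a counterexample for $r\le n-1$. Guedj and Lu [GL] proved the estimate under determinantal majorization and Kołodziej's condition [K]:
$$\int_{\{G^n>e^e\}} G^n(\log G^n)^n\,\Theta(\log\log G^n)^n\,\omega^n\le C,\qquad \int^\infty\frac{dt}{\Theta(t)}<\infty, \tag{K}$$
with $\Theta$ positive and increasing. They observed that $r>n-1$ suffices for radial Monge–Ampère solutions, and asked whether (K) is optimal [GL, §2.2]. Kołodziej's condition is also the hypothesis of the recent work [DZZ] on big classes.

For the $k$-Hessian equation with $k<n$, the density $G^k$ was required to lie in $L^q$ with $q>n/k$ by Dinew and Kołodziej [DK]. Åhag and Czyż [AC2] treated $L^{n/k}(\log L)^p$ with $p>2n$ on domains. The best condition I know of is again (K), see [GL] and Fang [F], so it has $n$ powers of the logarithm.

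Correspondingly, the volume–capacity inequality is known with every exponent below $n/(n-k)$ [DK], and the Sobolev inequality in the subcritical range [AC1]. The recent paper [PSWZ] proves Błocki's integrability conjecture and extends the volume–capacity inequality to big classes, again below the endpoint.

### 1.3. New results

Let $G^*(s)=\inf\{t\ge0:|\{G>t\}|\le s\}$ be the decreasing rearrangement of $G$. Define
$$\|G\|_{n,1}=\int_0^\infty|\{G>t\}|^{1/n}dt=\frac1n\int_0^1s^{1/n}G^*(s)\frac{ds}s,\qquad
\mathcal N(G)=\int_0^1\Big(\int_0^s(G^*)^n\Big)^{1/n}\frac{ds}s .$$
In the next two theorems $C$ depends only on $(X,\omega)$, $A$ and $\gamma$.

**Theorem 1.** *If $f$ satisfies $(D_{n-1})$, every solution of (1) satisfies*
$$\|\varphi\|_\infty\le C\,(1+\|G\|_{n,1})^{N},$$
*where $N$ depends only on $n$.*

**Theorem 2.** *If $f$ satisfies $(D_n)$, every solution of (1) satisfies $\|\varphi\|_\infty\le Ce^{C\mathcal N(G)}$. If moreover $\theta_\varphi\ge0$, then $\|\varphi\|_\infty\le C(1+\mathcal N(G))$.*

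**Corollary 3.** *Let $\varphi$ solve (1).*

*(a) Under $(D_{n-1})$, $\|\varphi\|_\infty$ is bounded in terms of $\int G^n\log^p(e+G)\,\omega^n$ for any $p>n-1$. So for these operators, Theorems 1 and 2 of [GPT] hold with $p>n-1$ in place of $p>n$, and without an energy bound.*

*(b) Under $(D_n)$, the requirement $\int^\infty\Theta^{-1}<\infty$ in (K) can be weakened to $\int^\infty\Theta^{-n/(n-1)}<\infty$. In particular, a bound on $G^n$ in $L(\log L)^n(\log\log L)^r$ suffices for every $r>n-1$.*

Part (b) closes the gap $n-1<r\le n$ left in [Q] and [GL], and shows that (K) is not optimal. The two norms above cannot be weakened.

**Theorem 4.** *Let $X$ be a flat torus, $\theta=\omega$ and $1\le k\le n$. Let $g:(0,1)\to[1,\infty)$ be continuous and nonincreasing, with $\int_0^1g^n<\infty$. Assume $\|g\|_{n,1}=\infty$ if $k<n$, and $\mathcal N(g)=\infty$ if $k=n$. Then there are solutions $(\varphi_j,G_j)$ of (1), with $f=S_k$ and $\Gamma=\Gamma_k$, such that $G_j^*\le Cg$ and $\|\varphi_j\|_\infty\to\infty$.*

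*In particular, Corollary 3 fails for $p=n-1$ and for $r=n-1$.*

The proof of Theorem 1 also gives three scale-invariant inequalities in $\mathbb C^n$. Let $\beta=dd^c|z|^2$ and $H_k(u)=(dd^cu)^k\wedge\beta^{n-k}$. Let $\mathrm{cap}_k(K,\Omega)$ be the supremum of $\int_KH_k(v)$ over $k$-subharmonic $v$ on $\Omega$ with $-1\le v\le0$.

**Theorem 5.** *Let $1\le k<n$ and let $\Omega\subset\mathbb C^n$ be a bounded domain. Let $K\subset\Omega$ be compact, and let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be $k$-subharmonic with $u|_{\partial\Omega}=0$. Then, with Lebesgue measure and $C=C(n)$,*
$$|K|\le C\,\mathrm{cap}_k(K,\Omega)^{\frac n{n-k}},\qquad
\|u\|_\infty\le C\|S_k(dd^cu)\|_{n,1},\qquad
\|u\|_{L^{\frac{n(k+1)}{n-k}}}^{k+1}\le C\int_\Omega(-u)H_k(u).$$

### 1.4. Method

For a set $K$ of measure $\mu$, we construct a function $v$ with $S_{n-1}(dd^cv)\ge1$ on $K$ and $|v|\le C\mu^{1/n}$. Auxiliary Monge–Ampère equations, as used in [DK] and [GPT], lose a logarithm here.

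The main new step is Proposition 9. It says that at unit distance from $K$, the Hessian potential of $K$ is $O(\mu^{1/n+\kappa})$ for some $\kappa>0$. This gain makes the contributions of dyadic annuli summable.

The summation is modelled on the Wolff potential estimates of Kilpeläinen–Malý and Labutin [L]. We also use an integration by parts due to Błocki [B1], and the doubling of variables from viscosity theory [CIL]. One step is a Hölder estimate. Hölder continuity on general manifolds is due to Xu [X], but we need a different dependence on the data and prove our estimate directly.

## 2. Standard tools

We apply $\Gamma_k$ and $S_k$ to forms through their eigenvalues. Thus $\chi^k\wedge\omega^{n-k}=S_k(\chi)^k\omega^n$.

**(T1) Gårding's and Maclaurin's inequalities** (see [B2]). The forms in $\overline\Gamma_k$ are a convex cone containing the semipositive forms, and $S_k$ is superadditive on this cone. Also $S_l\ge S_k$ on $\overline\Gamma_k$ for $l\le k$. If $\chi_1,\dots,\chi_k\in\overline\Gamma_k$, then $\chi_1\wedge\dots\wedge\chi_k\wedge\omega^{n-k}\ge0$.

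**(T2) Monge–Ampère equation on a ball** [CKNS, K]. Let $B\subset\mathbb C^d$ be a ball and $h>0$ smooth on $\overline B$. There is a plurisubharmonic (psh) $\psi\in C^\infty(\overline B)$ with $(dd^c\psi)^d=h\beta^d$ and $\psi|_{\partial B}=0$. For every $p>1$, $\|\psi\|_\infty\le C(p,B)\|h\|_p^{1/d}$.

**(T3) Hessian equations.** Let $h>0$ be smooth. On a closed Euclidean ball with a smooth Kähler metric, $S_k(dd^cu)=h$ has a solution with $dd^cu\in\Gamma_k$ and zero boundary values, smooth up to the boundary [CP]. The subsolution required there is a large multiple of the quadratic defining function. On $X$, there are a smooth $u$ and a constant $c>0$ with $\theta_u\in\Gamma_k$ and $S_k(\theta_u)=ch$ [S].

**(T4) Uniform estimates on $X$.** The constants here depend only on $(X,\omega,A)$.

- If $\operatorname{tr}_\omega\theta_\varphi\ge0$ and $\sup\varphi=0$, then $\int(-\varphi)\omega^n\le C$, by Green's formula.
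- If $\rho$ is $\theta$-psh and $\sup\rho=0$, then $\int e^{-\alpha_0\rho}\omega^n\le C$ for some $\alpha_0>0$ [T].
- If $h>0$ is smooth and $\int h\,\omega^n=1$, there is a smooth $\theta$-psh $\psi$ with $\theta_\psi^n=Vh\,\omega^n$ and $\sup\psi=0$ [Y]. If $\|h\|_2\le2$, then $\|\psi\|_\infty\le C$. This estimate is due to Kołodziej, Eyssidieux–Guedj–Zeriahi and Demailly–Pali; see [GPT, GP].

**(T5) Kähler currents** [P, D]. Suppose $c>0$ and $\int\theta^n>nc\int\theta^{n-1}\wedge\omega$. Then there is a $\theta$-psh $\rho$ with $\theta_\rho\ge c\,\omega$, which is smooth outside a proper analytic subset and tends to $-\infty$ along it.

**(T6) Regularized maximum.** Fix a smooth convex function $\operatorname{rmax}(a,b)$, nondecreasing in each variable, such that:

- $\operatorname{rmax}(a+t,b+t)=\operatorname{rmax}(a,b)+t$;
- $\max\le\operatorname{rmax}\le\max+1$;
- $\operatorname{rmax}(a,b)=\max(a,b)$ when $|a-b|\ge1$.

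If $\chi+dd^cu$ and $\chi+dd^cv$ lie in $\overline\Gamma_k$, then so does $\chi+dd^c\operatorname{rmax}(u,v)$, by (T1).

## 3. The local construction

In this section $|E|$ is Lebesgue measure and $B_r=B(0,r)$.

A *standard ball* is a Euclidean ball $\Omega=B(z_0,L)$ with a Kähler form $\omega$, defined near $\overline\Omega$, whose coefficient matrix satisfies
$$\|\omega(x)-I\|\le\varepsilon_0,\qquad\|\omega(x)-\omega(y)\|\le\varepsilon_0|x-y|/L .$$
Here $\varepsilon_0=\varepsilon_0(n)\le\frac12$ is small. It is restricted only in Lemma 6 and in Step 2 of Proposition 9.

Call $w\in C^\infty(\overline\Omega)$ *admissible* if $dd^cw\in\overline\Gamma_{n-1}$ with respect to $\omega$, and write $S[w]=S_{n-1}(dd^cw)$. The maximum principle gives the usual comparison: if $u,w$ are admissible, $S[w]\ge S[u]$ in a subdomain, and $w\le u$ on its boundary, then $w\le u$ there.

These notions are invariant under unitary maps. They are also invariant under the rescaling that replaces $w(z)$ by $r^{-2}w(x+rz)$ and the matrix $\omega(z)$ by $\omega(x+rz)$.

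Fix exponents
$$q>n,\qquad 1<a<n,\qquad 1<s<n-1\quad(s=1\text{ if }n=2).$$
Through Proposition 9, $\Omega$ is a standard ball containing $B_8$. Constants depend only on $n,q,a,s$. In particular, **they do not depend on $L$**.

### 3.1. Subcritical estimates

**Lemma 6.** *Let $\psi$ be smooth and psh on $\overline B_7$, with $-M\le\psi\le0$ and $M>0$. There is an admissible $w$ with $-CM\le w\le0$ on $\Omega$ and $dd^cw=dd^c\psi$ on $B_5$.*

*Proof.* Let $\varrho=6^{-2/n}-|z|^{-2/n}$. The Euclidean eigenvalues of $dd^c\varrho$ are a positive multiple of $(1,\dots,1,-1/n)$, which lies in the open cone $\Gamma_{n-1}$. So for small $\varepsilon_0$, $dd^c\varrho\in\Gamma_{n-1}$ with respect to $\omega$ away from $0$.

Choose $C_1$ with $C_1\varrho\le-3$ on $B_5$ and $C_1\varrho\ge2$ for $|z|\ge13/2$. Take the function equal to $M\operatorname{rmax}(\psi/M,C_1\varrho)$ on $B_7$ and to $MC_1\varrho$ outside. It is admissible, equals $\psi$ on $B_5$, and lies between $-M$ and $(C_1+1)M$. Subtract $(C_1+1)M$. ∎

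**Lemma 7.** *If $K\subset\overline B_3$ is compact and $|K|<\mu$, there is an admissible $w$ with $-C\mu^{1/q}\le w\le0$ and $S[w]\ge1$ on $K$.*

*Proof.* Choose a smooth $h>0$ on $\overline B_7$ with $h\ge2^n$ on $K$ and $\|h\|_{q/n}\le C\mu^{n/q}$. Apply (T2) and then Lemma 6. Since $\omega\le2\beta$, we have $S[w]\ge S_n(dd^cw)\ge h^{1/n}/2$ on $B_5$. ∎

**Lemma 8.** *Let $u$ be admissible, negative in $\Omega$ and zero on $\partial\Omega$. Put $\mathcal E=\int_\Omega(-u)(dd^cu)^{n-1}\wedge\omega$. Then*
$$\int_{B_3}(-u)^{na}\,dx\le C\mathcal E^a, \tag{2}$$
$$\int_{B_3}\Big(\sup_{B(x,r)}u-u(x)\Big)^{ns}dx\le Cr^2\mathcal E^s\qquad(0<r\le\tfrac12). \tag{3}$$

*Proof.* Let $w$ be admissible with $-M\le w\le0$. Set
$$J_j=\int_\Omega(-u)^{j+1}(dd^cw)^j\wedge(dd^cu)^{n-1-j}\wedge\omega,\qquad\text{so that } J_0=\mathcal E.$$
For $1\le j\le n-1$, let $T=(dd^cw)^{j-1}\wedge(dd^cu)^{n-1-j}\wedge\omega$. This form is closed, and by (T1) both $i\partial u\wedge\bar\partial u\wedge T$ and $dd^cu\wedge T$ are nonnegative. Since $(-u)^{j+1}$ vanishes to second order on $\partial\Omega$,
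$$J_j=\int w\,dd^c(-u)^{j+1}\wedge T\le(j+1)\int(-w)(-u)^jdd^cu\wedge T\le(j+1)MJ_{j-1}.$$
Put $U=(-u)^{n/2}$. The bound for $J_{n-1}$, and one more integration by parts in $J_{n-2}$, give
$$\int_\Omega U^2(dd^cw)^{n-1}\wedge\omega\le CM^{n-1}\mathcal E,\qquad
\int_\Omega i\partial U\wedge\bar\partial U\wedge(dd^cw)^{n-2}\wedge\omega\le CM^{n-2}\mathcal E. \tag{4}$$
Both integrands are nonnegative.

*Proof of (2).* Let $\zeta>0$ be smooth on $\overline B_7$, and solve $(dd^c\psi)^n=\zeta^{n/(n-1)}\beta^n$ there. The conjugate exponent $a'$ exceeds $n/(n-1)$, so (T2) gives $\|\psi\|_\infty^{n-1}\le C\|\zeta\|_{a'}$. Also $(dd^c\psi)^{n-1}\wedge\omega\ge\frac12\zeta\beta^n$. Lemma 6 and (4) yield $\int_{B_3}U^2\zeta\le C\mathcal E\|\zeta\|_{a'}$. Duality gives (2).

*Proof of (3).* Write $z=(z_1,z')$, and use primes for balls and for the Euclidean form in $\mathbb C^{n-1}$. Put
$$Y(z')=\int_{|z_1|<4}|\partial U/\partial z_1|^2\,dA(z_1).$$
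We claim that
$$\|Y\|_{L^s(B_3')}\le C\mathcal E. \tag{5}$$
For $n=2$ this follows directly from the second inequality in (4).

For $n\ge3$, let $\zeta>0$ be smooth on $\overline{B_7'}$. Solve a Monge–Ampère equation in $n-1$ variables:
$$(dd^c\psi)^{n-1}=\zeta^{(n-1)/(n-2)}\beta'^{\,n-1}\quad\text{on }B_7'.$$
The conjugate exponent $s'$ exceeds $(n-1)/(n-2)$, so (T2) gives $\|\psi\|_\infty^{n-2}\le C\|\zeta\|_{s'}$. By Maclaurin's inequality, $(dd^c\psi)^{n-2}\wedge\beta'\ge\zeta\beta'^{\,n-1}$.

Regard $\psi$ as a psh function on $\overline B_7\subset\mathbb C^n$. Since $\omega\ge\beta'/2$ and all factors are semipositive,
$$i\partial U\wedge\bar\partial U\wedge(dd^c\psi)^{n-2}\wedge\omega\ \ge\ c\,|\partial U/\partial z_1|^2\zeta(z')\,\beta^n .$$
As $\{|z_1|<4\}\times B_3'\subset B_5$, Lemma 6 and (4) give $\int_{B_3'}Y\zeta\le C\mathcal E\|\zeta\|_{s'}$. This proves (5).

Now let $\xi=(\xi_1,0)$ with $|\xi|\le1$. For fixed $z'\in B_3'$, consider $W=U(\cdot+\xi_1,z')-U(\cdot,z')$ on the disc $\{|z_1|<3\}$. It satisfies
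$$\|W\|_2^2\le C|\xi|^2Y(z'),\qquad \|W\|_{H^1}^2\le CY(z').$$
The Gagliardo–Nirenberg inequality in real dimension two gives
$$\|W\|_{2s}^{2s}\le C\|W\|_2^2\,\|W\|_{H^1}^{2s-2}\le C|\xi|^2Y(z')^s .$$
Integrate in $z'$, and use (5) and $|u(x)-u(y)|^{n/2}\le|U(x)-U(y)|$. We obtain
$$\int_{B_3}|u(x+\xi)-u(x)|^{ns}dx\le C|\xi|^2\mathcal E^s. \tag{6}$$
By unitary invariance, (6) holds for every $\xi\in\mathbb C^n$ with $|\xi|\le1$.

Finally, $u-u(x)$ is a subsolution of the uniformly elliptic operator $\operatorname{tr}_\omega dd^c$. The local maximum principle [GT, Theorem 9.20] gives
$$\Big(\sup_{B(x,r)}u-u(x)\Big)^{ns}\le Cr^{-2n}\int_{|\xi|<2r}|u(x+\xi)-u(x)|^{ns}d\xi .$$
Integrating in $x$ and applying (6) proves (3). ∎

### 3.2. A gain away from the support

Set $\kappa=1/(3n^4)$.

**Proposition 9.** *Let $K\subset\{1\le|z|\le2\}$ be compact, with $|K|<\mu\le1$. There is an admissible $u\le0$ with $S[u]\ge1$ on $K$ and*
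$$u(0)\ge-C(n)\,\mu^{1/n+\kappa}.$$

*Proof.* Choose $g\in C_c^\infty(\{\frac12<|z|<3\})$ with $0\le g\le1$, $g=1$ on $K$, and $|\operatorname{supp}g|<\mu$. Put $\varepsilon=\mu L^{-2n}$. By (T3), solve
$$S[u]=g+\varepsilon\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0 .$$
Then $u<0$ in $\Omega$. Let $P=|z-z_0|^2/L^2-1$, so that $-1\le P\le0$ and $S[P]\ge1/(2L^2)$.

**Step 1: rough bounds.** Apply Lemma 7 to $\operatorname{supp}g$, and compare $u$ with $w+2\varepsilon L^2P$. This gives
$$\|u\|_\infty\le C\mu^{1/q},\qquad \mathcal E\le\|u\|_\infty\int_\Omega(g+\varepsilon)^{n-1}\omega^n\le C\mu^{1+1/q}. \tag{7}$$
On the shell $L-1\le|z-z_0|\le L$ we have $g=0$, and $P\le-1/L$ on its inner boundary. By comparison, $u\ge(L\|u\|_\infty+2\varepsilon L^2)P$ on the shell. Together with (7), this gives
$$|u(x)|\le C_2\,\mu^{1/q}\operatorname{dist}(x,\partial\Omega)\qquad(x\in\Omega). \tag{8}$$

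**Step 2: a Hölder estimate.** Let $\alpha=2/(q+ns)\in(0,1)$, and let $H$ be the $\alpha$-Hölder seminorm of $u$ on $\overline\Omega$. We claim that
$$H\le C\big(\mu^{1/q}+\mathcal E^{s\alpha/2}\big). \tag{9}$$
Since $u$ is smooth and nonconstant, the seminorm is attained. So there are $x_0,y_0$ with
$$d=|x_0-y_0|>0,\qquad m=u(y_0)-u(x_0)=Hd^\alpha .$$
If $d>1/4$, then (9) follows from (7). If $d\le 1/4$ and $m\le16C_2\mu^{1/q}d$, then (9) is immediate. So assume that $d\le1/4$ and $2C_2\mu^{1/q}d<m/8$.

Consider the compact set
$$Z=\Big\{x\in\operatorname{supp}g:\ \sup_{B(x,2d)}u-u(x)\ge m/8\Big\}.$$
By (3), $|Z|<Cd^2\mathcal E^sm^{-ns}$. Lemma 7 gives an admissible $w\le0$ with $S[w]\ge1$ on $Z$ and
$$\|w\|_\infty\le C(d^2\mathcal E^sm^{-ns})^{1/q}.$$
It suffices to show that $\|w\|_\infty>m/8$. Indeed, this gives $m^{q+ns}\le Cd^2\mathcal E^s$, that is, $H\le C\mathcal E^{s\alpha/2}$.

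Suppose instead that $\|w\|_\infty\le m/8$. Let $(x,y)$ be a maximum point on $\overline\Omega\times\overline\Omega$ of
$$\Phi(x,y)=u(y)-u(x)-\frac m{2d^2}|x-y|^2+w(x)+\frac m8P(x).$$
Since $\Phi(x_0,y_0)\ge m/4$, we have
$$\frac m4+\frac m2\Big(\frac{|x-y|}d\Big)^2\le u(y)-u(x)\le m\Big(\frac{|x-y|}d\Big)^\alpha . \tag{10}$$
Hence $|x-y|\le2d$. The point $x$ is interior, because $u(x)<u(y)\le0$. The point $y$ is interior, because otherwise (8) would give $u(y)-u(x)<m/8$.

Taking square roots of the coefficient matrices, we find a complex linear isometry $Q:(\mathbb C^n,\omega(x))\to(\mathbb C^n,\omega(y))$ with $\|Q-I\|\le C(n)\varepsilon_0d/L$. For each $\xi\in\mathbb C^n$, the function $\zeta\mapsto\Phi(x+\zeta\xi,y+\zeta Q\xi)$ has nonpositive Laplacian at $\zeta=0\in\mathbb C$. Therefore
$$dd^cu(x)\ \ge\ Q^*dd^cu(y)+dd^cw(x)+\frac m{L^2}\Big(\frac18-C(n)\varepsilon_0^2\Big)\beta .$$
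The last term is positive when $\varepsilon_0(n)$ is small. Since $Q$ is an isometry, (T1) gives
$$g(x)+\varepsilon>g(y)+\varepsilon+S[w](x).$$
In particular $g(x)>0$, so $x\in Z$ by (10). But then $g(x)>S[w](x)\ge1$, a contradiction. This proves (9).

By (7) and (9), there is $C_3$ with
$$H\le C_3\mu^b,\qquad\|u\|_\infty\le C_3\mu^b,\qquad\text{where } b=\min\Big\{\frac1q,\ \Big(1+\frac1q\Big)\frac{s\alpha}2\Big\}.$$

**Step 3: a sublevel set contains many balls.** Let $t=-u(0)$. If $t\le4\varepsilon$, then $t\le4\mu$ and we are done. Assume $t>4\varepsilon$.

On $B_{1/2}$ we have $S[u]=\varepsilon$. So $u-3\varepsilon|z|^2$ has no local minimum there, since at such a point $S[u]\ge3\varepsilon/2$. Consequently, every sphere $\{|z|=r\}$ with $r\le1/2$ contains a point $z_r$ with
$$u(z_r)\le-t+3\varepsilon r^2\le-3t/4.$$
Put
$$r_*=\frac18\Big(\frac t{4C_3\mu^b}\Big)^{1/\alpha}\le\frac18 .$$
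By Step 2, $u\le-t/2$ on each ball $B(z_r,r_*)$. The radii $r=2r_*,4r_*,\dots$ up to $1/2$ give at least $1/(8r_*)$ disjoint such balls in $B_1$. So (2) and (7) imply
$$r_*^{2n-1}\,t^{na}\le C\mu^{a(1+1/q)} .$$
Substituting the value of $r_*$ gives $t\le C\mu^\nu$, where
$$\nu=\frac{(2n-1)b/\alpha+a(1+1/q)}{(2n-1)/\alpha+na}.$$
As $(q,a,s)\to(n,n,n-1)$, we have $\alpha\to2/n^2$ and $b\to\frac1n-\frac1{n^3}$. Hence
$$\nu\ \longrightarrow\ \frac{\frac{n(2n+1)}2+\frac1{2n}}{\frac{n^2(2n+1)}2}=\frac1n+\frac1{n^3(2n+1)}>\frac1n+\kappa .$$
Fix $q,a,s$, depending only on $n$, such that $\nu\ge1/n+\kappa$. ∎

### 3.3. Summation over annuli

**Proposition 10.** *Let $(B_{20},\omega)$ be a standard ball, and let $K\subset B_1$ be compact with $|K|<\mu$. There is an admissible $v\le0$ with $S[v]\ge1$ on $K$ and, for $C=C(n)$,*
$$v\ge-C\mu^{1/n}\ \text{ on }\overline B_3,\qquad v\ge-C\mu^{1/n+\kappa}\ \text{ on }\overline B_3\setminus B_2 .$$

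*Proof.* If $\mu>1$, take $v=2(|z|^2-400)$. Otherwise choose $g\in C_c^\infty(B_1)$ with $0\le g\le1$ and $g=1$ on $K$, such that $E=\operatorname{supp}g$ has $|E|<\mu$. Solve $S[v]=g+\mu$ with zero boundary values.

Fix $x\in\overline B_3$. Let $\mathcal R$ be the set of $r\in\{2,1,\frac12,\frac14,\dots\}$ with $r^{2n}\ge\mu$. Its least element $r_0$ satisfies $r_0^2<4\mu^{1/n}$. The set $E$ is covered by $\overline B(x,r_0)$ and the sets
$$E_r=E\cap\{r\le|z-x|\le2r\},\qquad r\in\mathcal R.$$
Since $B(x,8r)\subset B_{20}$, we may apply Proposition 9 after rescaling by $r$ about $x$. This gives admissible functions $u_r\le0$ on $B_{20}$ with $S[u_r]\ge1$ on $E_r$ and
$$-u_r(x)\le Cr^2(\mu r^{-2n})^{1/n+\kappa}=C\mu^{1/n}(\mu r^{-2n})^\kappa .$$
Similarly, Lemma 7 gives an admissible $u_0$ with $-Cr_0^2\le u_0\le0$ and $S[u_0]\ge1$ on $\overline B(x,r_0)$. By superadditivity and comparison,
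$$v\ge u_0+\sum_{r\in\mathcal R}u_r+2\mu(|z|^2-400).$$
The sum $\sum_{\mathcal R}(\mu r^{-2n})^\kappa$ is geometric, with largest term at most $1$. Evaluating at $x$ gives $v(x)\ge-C\mu^{1/n}$.

If $|x|\ge2$, then $E=E_1\cup E_2$. In that case $v\ge u_1+u_2+2\mu(|z|^2-400)$, which gives the second bound. ∎

## 4. Proof of Theorem 1

We return to $X$. Replacing $f$ and $G$ by $f/\gamma$ and $G/\gamma$, we assume $\gamma=1$. Constants now depend only on $(X,\omega,A)$.

### 4.1. Barriers

Let $g\ge0$ be a function on $X$. A *$k$-barrier for $g$, of cost $\tau\geq 0$ and depth $M$*, is a function $W\in C^\infty(X)$ such that
$$-M\le W\le0,\qquad\tau\theta+dd^cW\in\overline\Gamma_k,\qquad S_k(\tau\theta+dd^cW)\ge V^{1/n}g .$$
By (T1), barriers can be added and multiplied by positive constants. The data $g$, $\tau$ and $M$ are then added and multiplied in the same way. An $n$-barrier is also an $(n-1)$-barrier.

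**Lemma 11.** *Assume (1) and $(D_k)$. Let $W$ be a $k$-barrier for $g$, of cost $\tau\le1$ and depth $M$. If $g>G$ on $\{\varphi\le-T\}$, then $\varphi\ge-T-M$.*

*Proof.* At a minimum point $x$ of $\varphi-W$ we have $\theta_\varphi\ge\tau\theta+dd^cW$. Suppose $\varphi(x)\le-T$. Then $\theta_\varphi(x)\in\Gamma_k$, and at $x$
$$f(\lambda(\theta_\varphi))\ge S_k(\theta_\varphi)\ge V^{1/n}g>V^{1/n}G,$$
contradicting (1). So $\varphi(x)>-T$, and $\varphi\ge W+\varphi(x)-W(x)\ge-M-T$. ∎

**Lemma 12.** *If $K\subset X$ is compact and $|K|<\mu\le1$, then $\mathbf 1_K$ has an $n$-barrier of cost and depth at most $C\mu^{1/(2n)}$.*

*Proof.* Take a smooth $0\le g\le1$ with $g=1$ on $K$ and $|\operatorname{supp}g|<\mu$. Let $h$ be $1+\mu^{-1/2}g$ divided by its integral. Then $\|h\|_2\le2$, and $h\ge\frac12\mu^{-1/2}$ on $K$. With $\psi$ as in (T4), take $W=(2\mu^{1/2})^{1/n}\psi$. ∎

**Lemma 13.** *Let $K\subset X$ be compact, with $|K|<\mu\le1$. There is $v\in C^\infty(X)$ with $-C\mu^{1/n}\le v\le0$ such that the form $C\mu^{1/n+\kappa}\omega+dd^cv$ lies in $\overline\Gamma_{n-1}$ on $X$ and has $S_{n-1}\ge1$ on $K$.*

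*Proof.* By dilating small coordinate balls, choose finitely many charts $B_{20}$ in which a constant multiple of $\omega$ is standard, and whose balls $B_{1/2}$ cover $X$. By superadditivity it suffices to treat $K\subset\overline B_{1/2}$ in one chart.

Proposition 10 gives $v_0\le0$ with $S[v_0]\ge1$ on $K$ and $v_0\ge-C\mu^{1/n}$ on $\overline B_3$. It also gives $v_0\ge-\eta$ on $\overline B_3\setminus B_2$, where $\eta=C\mu^{1/n+\kappa}$.

Fix a smooth function $-3\le\zeta\le2$ on this annulus, equal to $-3$ near $|z|=2$ and to $2$ near $|z|=3$. Define
$$v_1=\begin{cases}v_0&\text{on }B_2,\\ \eta\operatorname{rmax}(v_0/\eta,\zeta)&\text{on }B_3\setminus B_2,\\ 2\eta&\text{on }X\setminus B_3.\end{cases}$$
This function is smooth. Since $dd^c\zeta\ge-C\omega$, (T6) gives $C\eta\,\omega+dd^cv_1\in\overline\Gamma_{n-1}$. Take $v=v_1-3\eta$. ∎

In Lemma 13 the coefficient of $\omega$ is much smaller than the depth. This is what lets us replace $\omega$ by the degenerate form $\theta$.

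### 4.2. Conclusion of the proof

Put $\Lambda=1+\|G\|_{n,1}$ and $\delta=1/(2n\Lambda^{n-1})$. Minkowski's inequality gives $\|G\|_n\le\|G\|_{n,1}$.

**Step 1: a Kähler current.** Choose a smooth $\widetilde G$ with $G<\widetilde G<G+1$. By (T3), solve $S_{n-1}(\theta_u)=c\,\widetilde G$. At a minimum point of $\varphi-u$, conditions (1) and $(D_{n-1})$ give $c\,\widetilde G\le V^{1/n}G$. So $c\le V^{1/n}$, and
$$\int\theta^{n-1}\wedge\omega=c^{n-1}\int\widetilde G^{n-1}\omega^n\le V^{(n-1)/n}\Lambda^{n-1}.$$
Hence $n\delta V^{1/n}\int\theta^{n-1}\wedge\omega\le V/2$. So (T5) gives $\rho$ with
$$\theta_\rho\ge\delta V^{1/n}\omega,\qquad\sup\rho=0 .$$

**Step 2: sharp barriers for sets.** Let $\mu_*=c_*\Lambda^{-2n/\kappa}$, where $c_*>0$ is a small constant. We claim:

> If $K$ is compact and $|K|<\mu\le\mu_*$, then $\mathbf 1_K$ has an $(n-1)$-barrier of cost at most $C\delta^{-1}\mu^{1/n+\kappa}$ and depth at most $C\mu^{1/n}$.

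Take $v$ and $C$ from Lemma 13. Put
$$\tau=C\delta^{-1}\mu^{1/n+\kappa},\qquad W_0=V^{1/n}v+\tau\rho .$$
Away from the poles of $\rho$,
$$\tau\theta+dd^cW_0\ge V^{1/n}\big(C\mu^{1/n+\kappa}\omega+dd^cv\big).$$

The set $K'=\{\tau\rho\le-\mu^{1/n}\}$ is compact and contains the poles. For small $c_*$ we have $\delta\ge\mu^{\kappa/2}$. By (T4), after decreasing $c_*$ if necessary,
$$|K'|\le C\exp(-\delta\mu^{-\kappa}/C)\le C\exp(-\mu^{-\kappa/2}/C)<\mu^4 .$$
Since $V^{1/n}\le A$, we have $W_0\ge-C_4\mu^{1/n}$ outside $K'$. Set
$$W_1=\mu^{1/n}\big[\operatorname{rmax}(\mu^{-1/n}W_0,\,-C_4-1)-1\big].$$
This function is constant near the poles, hence smooth on $X$. Outside $K'$ it differs from $W_0$ by a constant. Since $\tau\theta\ge0$, (T6) gives $\tau\theta+dd^cW_1\in\overline\Gamma_{n-1}$.

Thus $W_1$ is a barrier for $\mathbf 1_{K\setminus K'}$, of cost $\tau$ and depth $C\mu^{1/n}$. By Lemma 12, $\mathbf 1_{K'}$ has a barrier of cost and depth $C\mu^{2/n}$. Adding the two proves the claim.

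**Step 3: summation over levels.** By (T4), there is $T=C/\mu_*$ such that $K_0=\{\varphi\le-T\}$ has $|K_0|<\mu_*$. For $j\ge1$ let
$$K_j=K_0\cap\{G\ge2^{j-1}\}.$$
Only finitely many of these sets are nonempty, and we sum over those. The function $g=\sum_{j\ge0}2^j\mathbf 1_{K_j}$ exceeds $G$ on $K_0$. Moreover
$$\sum_j2^j|K_j|^{1/n}\le1+4\|G\|_{n,1}.$$
Choose $\mu_j\in(|K_j|,\mu_*)$ with $\sum2^j\mu_j^{1/n}\le5\Lambda$. By Step 2, $g$ has a barrier of depth at most $C\Lambda$ and cost at most
$$C\delta^{-1}\mu_*^\kappa\Lambda\le Cc_*^\kappa\Lambda^{-n}.$$
This cost is at most $1$ when $c_*$ is small. Lemma 11 now gives
$$\|\varphi\|_\infty\le T+C\Lambda\le C\Lambda^{2n/\kappa}.\qquad∎$$

## 5. Theorem 2 and the entropy conditions

### 5.1. Proof of Theorem 2

**Lemma 14.** *Let $h$ and $\psi$ be as in (T4), with $h\le e^R$ and $R\ge1$. Then $\|\psi\|_\infty\le CR$.*

*Proof.* The function $\psi$ solves (1) with $f=S_n$ and $G=h^{1/n}\le e^{R/n}$. Let $\mu=ce^{-2R}$, with $c$ small. By exponential integrability, $K=\{\psi\le-T\}$ has $|K|<\mu$ for some $T\le CR$. By Lemma 12, $2e^{R/n}\mathbf 1_K$ has an $n$-barrier of cost and depth at most $Cc^{1/(2n)}\le1$. Apply Lemma 11. ∎

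Now assume (1) and $(D_n)$, again with $\gamma=1$. Write $\mathcal N=\mathcal N(G)$. For $j\ge0$ put
$$s_j=e^{-2^j},\qquad t_j=G^*(s_j),\qquad m_j=\int_0^{s_j}(G^*)^n .$$
Each $m_j$ is positive, since $G>0$ at a minimum point of $\varphi$. Because $\int_{s_j}^{s_{j-1}}ds/s=2^{j-1}$,
$$\sum_{j\ge1}2^jm_j^{1/n}\le2\mathcal N. \tag{11}$$

Consider the continuous functions $g_j=\min(G,t_{j+1})-\min(G,t_j)$. We have $|\{G>t_j\}|\le s_j$ and $s_{j+1}t_{j+1}^n\le m_{j+1}\le m_j$. Therefore
$$\int g_j^n\,\omega^n\le m_j,\qquad g_j^n\le m_j\,e^{2^{j+1}} .$$
Choose a smooth function between $g_j^n/m_j+1$ and $g_j^n/m_j+2$, and divide it by its integral. The resulting density $h_j$ satisfies
$$g_j^n/(3m_j)\le h_j\le3e^{2^{j+1}}.$$
Let $\psi_j$ be the corresponding solution in (T4). By Lemma 14, $(3m_j)^{1/n}\psi_j$ is an $n$-barrier for $g_j$, of cost $(3m_j)^{1/n}$ and depth $C2^jm_j^{1/n}$.

Let $J$ be the least integer with $2^J\ge8(1+\mathcal N)$. Since $t_j\to\max G$, there is a finite $J'$ with
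$$G<t_J+1+\sum_{j=J}^{J'}g_j .$$
By (11), the last sum has a barrier of cost at most $1/2$ and depth at most $C\mathcal N$.

It remains to handle the constant $t_J+1$. By (11), $m_J\le1$, so $t_J\le e^{2^J/n}$. Let $\mu=c\,e^{-2^{J+1}}$ with $c$ small, and choose $T$ with $|\{\varphi\le-T\}|<\mu$. By Lemma 12, $(t_J+1)\mathbf 1_{\{\varphi\le-T\}}$ has a barrier of cost and depth at most $1/2$.

Adding the two barriers and applying Lemma 11 gives
$$\|\varphi\|_\infty\le T+C(1+\mathcal N).$$
By (T4), we can take $T=C/\mu\le Ce^{C\mathcal N}$ in general. If $\theta_\varphi\ge0$, we can take $T=C\log(C/\mu)\le C(1+\mathcal N)$. ∎

### 5.2. Proof of Corollary 3

(a) By Hölder's inequality,
$$\int_e^\infty|\{G>t\}|^{\frac1n}dt\le\Big(\int_e^\infty t^{n-1}(\log t)^p\,|\{G>t\}|\,dt\Big)^{\frac1n}\Big(\int_e^\infty\frac{dt}{t(\log t)^{p/(n-1)}}\Big)^{\frac{n-1}n}.$$
The first integral on the right is at most $\int G^n\log^p(e+G)\,\omega^n$. The second is finite for $p>n-1$. Apply Theorem 1.

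In the notation of [GPT], $\int G^n\log^p(e+G)$ is controlled by upper bounds for $c_t^n/V_t$ and $\mathrm{Ent}_p(F_t)$.

(b) Let $m(\ell)=\int_{\{G^n>e^\ell\}}G^n\omega^n$. For $s=e^{-2\ell}$ we have $\int_0^s(G^*)^n\le e^{-\ell}+m(\ell)$. Hence
$$\mathcal N(G)\le2n+2\int_0^\infty m(\ell)^{1/n}d\ell.$$
The integral over $[0,e]$ is at most $e\|G\|_n$. As in the radial computation of [GL], Hölder's inequality gives
$$\int_e^\infty m^{\frac1n}d\ell\le\Big(\int_e^\infty m(\ell)\,\ell^{n-1}\Theta(\log\ell)^nd\ell\Big)^{\frac1n}\Big(\int_1^\infty\Theta(t)^{-\frac n{n-1}}dt\Big)^{\frac{n-1}n}.$$
By Fubini's theorem and the monotonicity of $\Theta$, the first integral on the right is at most the first integral in (K). Apply Theorem 2. The choice $\Theta(t)=t^{r/n}$ gives the last assertion. ∎

### 5.3. The $m$-fold sum operators

Let $f_m(\lambda)$ be the geometric mean of the sums $\lambda_{i_1}+\dots+\lambda_{i_m}$ over all $i_1<\dots<i_m$. We check $(D_{n-1})$ for $m\ge2$.

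Let $\lambda\in\Gamma_{n-1}$ with $\lambda_1\ge\dots\ge\lambda_n$. Then $\lambda_{n-1}+\lambda_n>0$. So the numbers $\lambda_n/\lambda_j$, for $j<n$, have the same sign and exceed $-1$. For each $i$, Bernoulli's inequality gives
$$\prod_{j\ne i}(\lambda_i+\lambda_j)\ge\prod_{j<n}(\lambda_j+\lambda_n)\ge\Big(\prod_{j<n}\lambda_j\Big)\Big(1+\sum_{j<n}\frac{\lambda_n}{\lambda_j}\Big)=\sigma_{n-1}(\lambda).$$
Multiplying over $i$ yields $f_2\ge\sigma_{n-1}^{1/(n-1)}$. The arithmetic–geometric mean inequality gives $f_m\ge\frac m2f_2$.

## 6. Proof of Theorem 5

All three inequalities are invariant under translation and dilation, so assume $\Omega\subset B_1$. Apply Proposition 10 with $\omega=\beta$, and use $S_k\ge S_{n-1}$. For each compact $K\subset\Omega$ and each $\mu>|K|$, we obtain a smooth $k$-subharmonic function $v$ on $\overline B_1$ with
$$-C\mu^{1/n}\le v\le0,\qquad S_k(dd^cv)\ge1\ \text{ on }K. \tag{12}$$

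*Capacity.* The function $\hat v=v/(C\mu^{1/n})$ takes values in $[-1,0]$ and satisfies $\int_KH_k(\hat v)\ge c\,|K|\mu^{-k/n}$. Let $\mu\downarrow|K|$.

*Supremum.* Let $G=S_k(dd^cu)$, let $\varepsilon>0$, and put $D=\{u\le-\varepsilon\}$. The finite sum
$$g=\varepsilon\mathbf 1_D+\sum_{j\in\mathbb Z,\ 2^j>\varepsilon}2^j\,\mathbf 1_{D\cap\{G\ge2^{j-1}\}}$$
exceeds $G$ on $D$. Summing the functions (12) gives a $k$-subharmonic $w$ with
$$S_k(dd^cw)\ge g,\qquad -C(\varepsilon+\|G\|_{n,1})\le w\le0.$$
The minimum of $u-w$ over $\overline\Omega$ cannot be attained in $D$. Hence $u\ge w-\varepsilon$. Let $\varepsilon\to0$.

*Sobolev inequality.* For $t>0$, take $\hat v$ as above for $K=\{u\le-2t\}$, and put $w=t(\hat v-2)/2$. Then
$$K\subset\{u<w\}\subset\{u<-t\}\Subset\Omega.$$
The comparison principle [B2, DK] states that $\int_{\{u<w\}}H_k(w)\le\int_{\{u<w\}}H_k(u)$. Letting $\mu\downarrow|K|$, we get
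$$t^k\,|\{u\le-2t\}|^{\frac{n-k}n}\le C\int_{\{u<-t\}}H_k(u).$$
Multiply by $t$, and sum over $t=2^j$, $j\in\mathbb Z$. With $r=n(k+1)/(n-k)$,
$$\|u\|_r^{k+1}\le C\Big(\sum_j2^{jr}|\{u\le-2^{j+1}\}|\Big)^{\frac{n-k}n}\le C\sum_j2^{j(k+1)}|\{u\le-2^{j+1}\}|^{\frac{n-k}n}\le C\int_\Omega(-u)H_k(u).\qquad∎$$

## 7. Proof of Theorem 4

Choose a small coordinate ball $B_{4r}\subset X$ on which $\omega=\beta$, and write $|B_{\sqrt t}|=ct^n$. The hypothesis forces $g$ to be unbounded, so $g_j=\min(g,j)$ is constant near $0$.

Define $u_j=\chi_j(|z|^2)$ by
$$\chi_j'(t)=\Big(\frac1{ct^n}\int_0^{ct^n}g_j^k\Big)^{1/k},\qquad\chi_j(9r^2)=0 .$$
Then $u_j$ is $C^2$. The eigenvalues of $dd^cu_j$ are $\chi_j'\ge1$, with multiplicity $n-1$, and $\chi_j'+t\chi_j''$. Thus
$$\binom nk^{-1}\sigma_k(dd^cu_j)=\frac{(t^n\chi_j'^{\,k})'}{nt^{n-1}}=g_j(ct^n)^k>0 .$$
For eigenvalues of this form, $\sigma_k>0$ implies $dd^cu_j\in\Gamma_k$. Since $\int g^n<\infty$, the $u_j$ are uniformly bounded in $C^2(\overline B_{3r}\setminus B_r)$.

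Next, $-u_j(0)=\int_0^{9r^2}\chi_j'\,dt\to\infty$ by monotone convergence. For $k=n$, the substitution $s=ct^n$ reduces this to $\mathcal N(g)=\infty$. For $k<n$, it follows from $\chi_j'(t)\ge g_j(ct^n)$ and $\|g\|_{n,1}=\infty$.

Let $\varrho=r^2\operatorname{rmax}(|z|^2/r^2,2)-|z|^2$. It is supported in $B_{2r}$, and $\omega+dd^c\varrho$ is semipositive and vanishes on $B_r$. Let $\zeta\in C_c^\infty(B_{3r})$ equal $1$ on $B_{2r}$. For a small fixed $\varepsilon>0$, put
$$\varphi_j=\varrho+\varepsilon\zeta u_j-\sup_X(\varrho+\varepsilon\zeta u_j),\qquad G_j=S_k(\omega_{\varphi_j}).$$
We have $\omega_{\varphi_j}\ge\varepsilon\,dd^cu_j$ on $B_{2r}$, and $\omega_{\varphi_j}\ge\omega/2$ elsewhere. So $\omega_{\varphi_j}\in\Gamma_k$ everywhere. Moreover $G_j=\varepsilon g_j(c|z|^{2n})$ on $B_r$, and $G_j\le C$ elsewhere. Hence $G_j^*\le Cg$, while $\|\varphi_j\|_\infty\to\infty$.

For the endpoints, write $\ell=\log(1/s)$ and prescribe $g$ for small $s$ as follows.

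- For $k<n$, take $g^n=s^{-1}(\ell\log\ell)^{-n}$. Then $g^n\in L(\log L)^{n-1}$ and $\|g\|_{n,1}=\infty$.
- For $k=n$, take $g^n=s^{-1}\ell^{-1}(\ell\log\ell\,\log\log\ell)^{-n}$. Then $g^n\in L(\log L)^n(\log\log L)^{n-1}$ and $\mathcal N(g)=\infty$. This recovers the failure at $r=n-1$ found in [Q, GL]. ∎

The second profile has $\|g\|_{n,1}<\infty$. So Theorem 1 is false for the Monge–Ampère equation, and the two different norms in Theorems 1 and 2 are both needed.
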